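# Kuznetsov's equation in $L_p$: a short proof from the heat equation and finitely many oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyer and Wilke proved global well-posedness and exponential stability for Kuznetsov's equation with small initial and Dirichlet data of optimal $L_p$-regularity. We give a shorter proof of the full theorem. Up to terms without spatial derivatives, the linearized operator is the product of a heat operator and $\partial_t+c^2/b$. These terms are small on functions orthogonal to sufficiently many Dirichlet eigenfunctions, and the finitely many remaining modes are damped oscillators. One application of Hölder's inequality then controls the nonlinearity.

## 1. Introduction

### 1.1 The theorem

Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a bounded domain with smooth boundary $\Gamma$. Let $b,c,k,\rho_0>0$ and $J=(0,T)$ with $0<T\le\infty$. Kuznetsov's problem for the pressure $u$ and the $\mathbb R^n$-valued velocity $v$ is

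$$
\begin{aligned}
Lu:=u_{tt}-c^2\Delta u-b\Delta u_t&=(ku^2+\rho_0\,v\cdot v)_{tt}&&\text{in }J\times\Omega,\\
v_t&=-\rho_0^{-1}\nabla u&&\text{in }J\times\Omega,\\
\tau u:=\bigl(u|_\Gamma,\,u(0),\,u_t(0)\bigr)&=(g,u_0,u_1),\qquad v(0)=v_0 .
\end{aligned}\tag{K}
$$

Let $\lambda_0$ be the first Dirichlet eigenvalue of $-\Delta$ on $\Omega$. Throughout, we fix

$$
\max\{1,n/2\}<p<\infty,\qquad p\ne 3/2,\qquad 0<\omega<\omega_0:=\min\{b\lambda_0/2,\ c^2/b\}.
$$

We write $L_p$ and $W^s_p$ for the spaces of scalar functions or vector fields on $\Omega$, and $\|\cdot\|_q$ for the norm of $L_q(\Omega)$. Define, with the natural norms,

$$
\begin{aligned}
E&=\{u:\ e^{\omega t}u\in W^2_p(J;L_p)\cap W^1_p(J;W^2_p)\},\\
V&=\{v\in BUC^1(J;W^1_p):\ e^{\omega t}v_t\in H^{3/2}_p(J;L_p)\cap W^1_p(J;W^1_p)\},\\
G&=\{g:\ e^{\omega t}g\in W^{2-1/(2p)}_p(J;L_p(\Gamma))\cap W^1_p(J;W^{2-1/p}_p(\Gamma))\}.
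\end{aligned}
$$

Let $Y$ be the Banach space of all $(g,u_0,u_1)\in G\times W^2_p\times W^{2-2/p}_p$ such that $g(0)=u_0|_\Gamma$ and, if $p>3/2$, also $g_t(0)=u_1|_\Gamma$.

**Theorem.** *There are $\rho,C>0$ such that the following holds for all data $d=(g,u_0,u_1,v_0)\in Y\times W^1_p$ with $\|d\|<\rho$.*

**(a)** *Problem* (K) *has a solution $(u,v)\in E\times V$, and this solution depends analytically on $d$.*

**(b)** *The solution is unique in $E\times V$. More precisely, any solution of this regularity on a bounded interval $(0,T')\subset J$, whatever its size, coincides there with $(u,v)$.*

**(c)** *If $T=\infty$ and $v_\infty=v_0-\rho_0^{-1}\int_0^\infty\nabla u\,dt$, then for all $t\geq0$*

$$
\|u(t)\|_{W^2_p}+\|u_t(t)\|_{W^{2-2/p}_p}+\|v(t)-v_\infty\|_{W^1_p}+\|v_t(t)\|_{W^1_p}\le Ce^{-\omega t}\|d\|.
$$

*Conversely, the data of any solution in $E\times V$ belong to $Y\times W^1_p$.*

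This is the main theorem of Meyer and Wilke [MW13, Theorem 1]. We have made explicit the scope of uniqueness and the dependence of the decay constant on the data.

### 1.2 Previous work

Kaltenbacher and Lasiecka [KL12] treated $p=2$, $n\le3$ and more regular data by energy estimates. The only proof of the full theorem that I know is the one in [MW13], which has three parts.

1. **Zero boundary values.** The linear theory is imported from [MW11, Theorem 2.5]. There the equation is written as a first-order system, and a perturbation theorem gives maximal regularity for a shift of the operator matrix. The resolvent and spectral bound of the matrix are computed, Dore's theorem removes the shift, and the trace space is identified by interpolation.
2. **Nonzero boundary values.** The data are extended to a ball containing $\Omega$, and three auxiliary problems are solved in succession.
3. **The nonlinearity.** It is estimated through the mixed derivative theorem and a chain of fractional embeddings. The implicit function theorem is then applied to the system for $(u,v)$.

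Among later papers, Brunnhuber and Meyer [BM16] quote the linear Dirichlet result from [MW13] and adapt the operator-matrix argument to Neumann conditions. Wilke [W22] develops an $L_p$-$L_q$ theory for a non-isothermal Westervelt equation. Boudjeriou and Winkler [BW26] obtain global classical solutions under smallness in first-order norms. They assume zero boundary values and obtain an unspecified decay rate, so their result does not contain the theorem above.

### 1.3 What is new

The contribution is the proof, which uses no result of [MW11] or [MW13].

- **Part 1 is replaced by a Neumann series and a scalar quadratic equation** (Proposition 2). The operator matrix, its spectral theory and the abstract theorems on maximal regularity are not needed. The two bounds defining $\omega_0$ simply make the coefficients of the quadratic positive.
- **Part 2 is replaced by a single heat problem**, which takes care of all the data at once (Lemma 1).
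- **The estimates of part 3 are replaced by Hölder's inequality at fixed time**, in integer-order spaces (Lemma 3).

The proof also covers two points left implicit in the arXiv version of [MW13]. First, the ball used there has a smaller first eigenvalue than $\Omega$, so an additional step is needed to reach every $\omega<\omega_0$. We never leave $\Omega$. Second, the implicit function theorem gives uniqueness only among small solutions, whereas we prove (b).

Two of the devices are borrowed. The variable $u_t+(c^2/b)u$ is standard for the Moore–Gibson–Thompson equation [KLM11] and is used for energy estimates in [BW26]. Splitting off finitely many eigenmodes is the classical idea behind Lyapunov–Schmidt reduction and determining modes [FP67]. To my knowledge they have not previously been combined to prove this theorem.

## 2. Standard tools

Put

$$
\mathbb W=W^1_p(J;L_p)\cap L_p(J;W^2_p),\qquad 
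\mathbb B=W^{1-1/(2p)}_p(J;L_p(\Gamma))\cap L_p(J;W^{2-1/p}_p(\Gamma)).
$$

**(T1) The heat equation.** *There is $\mu_0\ge0$ such that*

$$
w\mapsto\bigl(w_t+\mu_0w-b\Delta w,\ w|_\Gamma,\ w(0)\bigr)
$$

*is an isomorphism from $\mathbb W$ onto the space of all $(f,h,w_0)\in L_p(J;L_p)\times\mathbb B\times W^{2-2/p}_p$ that satisfy $h(0)=w_0|_\Gamma$ if $p>3/2$.*

See [DHP07, Theorem 2.1] for bounded $J$ and [PS16, Theorem 6.3.2] for the half-line. This is the only result on evolution equations that we cite. Since $\mu_0$ may be large, it carries no information about decay rates. The proof in [MW13] uses it too, in a stronger form with the sharp exponential weight.

**(T2) Eigenfunctions** [Ev10, §6.5]. *$L_2(\Omega)$ has an orthonormal basis $\phi_0,\phi_1,\ldots\in C^\infty(\overline\Omega)$ with $-\Delta\phi_j=\lambda_j\phi_j$, $\phi_j|_\Gamma=0$ and $\lambda_j\ge\lambda_0$.*

**(T3) Sobolev and Rellich** [AF03]. *Since $p>n/2$, we have $W^1_p\hookrightarrow L_{2p}$, and $W^2_p\hookrightarrow C(\overline\Omega)$ compactly.* We also use $W^1_p(J;X)\hookrightarrow BUC(J;X)$ for Banach spaces $X$.

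**(T4) The inverse function theorem** [De85, §15]. *An analytic map between Banach spaces whose derivative at a point is an isomorphism has an analytic local inverse there.*

**(T5) Two embeddings** ([Am95, Theorem III.4.10.2], [MS12, Proposition 3.2]):

$$
\mathbb W\hookrightarrow BUC(J;W^{2-2/p}_p),\qquad W^2_p(J;L_p)\cap W^1_p(J;W^2_p)\hookrightarrow H^{3/2}_p(J;W^1_p).
$$

We use (T5) only after the solution has been constructed, to read off the fractional norms in the statement.

### Weights

A subscript $\omega$ on a space of functions on $J$ means that $e^{\omega t}$ times the function lies in that space. Put $F=L_{p,\omega}(J;L_p)$. Since $(e^{\omega t}u)_t=e^{\omega t}(u_t+\omega u)$, the definitions give, with equivalent norms,

$$
E=\{u:\ u,u_t\in\mathbb W_\omega\},\qquad G=\{g:\ g,g_t\in\mathbb B_\omega\}.
$$

For the same reason, (T1) holds in the weighted spaces with $\mu:=\mu_0+\omega$ in place of $\mu_0$.

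For an interval $I\subset J$ we set $\|f\|_{F(I)}=\|e^{\omega t}f\|_{L_p(I;L_p)}$ and

$$
D_u(t)=\|u(t)\|_{W^2_p}+\|u_t(t)\|_{W^2_p}+\|u_{tt}(t)\|_p,\qquad \|u\|_{E(I)}=\|e^{\omega t}D_u\|_{L_p(I)} .
$$

From now on $E$ carries the equivalent norm $\|\cdot\|_{E(J)}$.

Finally, let $X$ be a Banach space, $h\in L_{p,\omega}(J;X)$ and $y_0\in X$. The problem $y'+\alpha y=h$, $y(0)=y_0$ has the unique solution $y(t)=e^{-\alpha t}y_0+\int_0^te^{-\alpha(t-s)}h(s)\,ds$. Young's inequality with the kernel $e^{-(\alpha-\omega)t}$ shows that

$$
\operatorname{Re}\alpha>\omega\quad\Longrightarrow\quad y,\,y'\in L_{p,\omega}(J;X).\tag{1}
$$

## 3. The linear problem

Put $a=c^2/b$, so that $a>\omega$. We compare $L$ with the product

$$
M:=(\partial_t+\mu-b\Delta)(\partial_t+a)=L+(a+\mu)\partial_t+a\mu .\tag{2}
$$

Both $L$ and $M$ are bounded from $E$ to $F$.

**Lemma 1.** *The map $(M,\tau):E\to F\times Y$ is an isomorphism.*

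*Proof.* Let $u\in E$. Applying (T1) to $u$ and $u_t$ bounds $u|_\Gamma$ in $G$ and $u_t(0)$ in $W^{2-2/p}_p$, and gives the compatibility condition for $u_t(0)$. The embedding $E\hookrightarrow BUC(J;W^2_p)$ bounds $u(0)$ in $W^2_p$ and gives the compatibility condition for $u(0)$. So $\tau:E\to Y$ is bounded.

Now let $f\in F$ and $(g,u_0,u_1)\in Y$. If $u\in E$ is a preimage, then $w=u_t+au\in\mathbb W_\omega$ solves

$$
w_t+\mu w-b\Delta w=f,\qquad w|_\Gamma=g_t+ag,\qquad w(0)=u_1+au_0 .
$$

These data are compatible, so by (T1) there is exactly one such $w$. Hence the only candidate for $u$ is the solution of

$$
u_t+au=w,\qquad u(0)=u_0 .
$$

We check that it is a preimage. By (1), $u,u_t\in L_{p,\omega}(J;W^2_p)$. Also $u_{tt}=w_t-au_t\in F$, so $u\in E$. Clearly $Mu=f$ and $u_t(0)=w(0)-au_0=u_1$. The difference $h=u|_\Gamma-g$ satisfies $h_t+ah=0$ and $h(0)=0$, so $h=0$.

Thus $(M,\tau)$ is a bounded bijection of Banach spaces, and hence an isomorphism. ∎

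**Proposition 2.** *The map $(L,\tau):E\to F\times Y$ is an isomorphism.*

*Proof.* Let $E_0=\ker\tau$. By Lemma 1, $\tau$ is onto, so it suffices to show that $L:E_0\to F$ is bijective. Also by Lemma 1, $M:E_0\to F$ is an isomorphism. Let $m$ be the norm of its inverse.

For $N\in\mathbb N$ and $\psi\in L_p$ put

$$
P_N\psi=\sum_{j<N}\Bigl(\int_\Omega\psi\phi_j\Bigr)\phi_j .
$$

By Green's formula, $P_N\Delta\psi=\Delta P_N\psi$ whenever $\psi\in W^2_p$ and $\psi|_\Gamma=0$. Applied at each time, $P_N$ is therefore a bounded projection on $E_0$ and on $F$ that commutes with $L$ and $M$. Its range and kernel give decompositions

$$
E_0=E^{\rm lo}\oplus E^{\rm hi},\qquad F=F^{\rm lo}\oplus F^{\rm hi}
$$

that both operators respect. We show that, for a suitable $N$, the operator $L$ is bijective on each part.

*High modes.* For every $\varepsilon>0$ there is an $N$ such that

$$
\|\psi\|_p\le\varepsilon\|\psi\|_{W^2_p}\qquad\text{for all }\psi\in W^2_p\text{ with }P_N\psi=0.\tag{3}
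$$

Otherwise there are $\psi_N$ with $P_N\psi_N=0$, $\|\psi_N\|_{W^2_p}=1$ and $\|\psi_N\|_p>\varepsilon$. By (T3) a subsequence converges uniformly. Its limit is nonzero and orthogonal to every $\phi_j$, contradicting (T2).

Choose $\varepsilon$ with $(a+\mu+a\mu)\varepsilon\le 1/(2m)$, and fix $N$ as in (3). For $u\in E^{\rm hi}$ we may apply (3) to $u(t)$ and $u_t(t)$. By (2),

$$
\|(M-L)u\|_F\le\frac1{2m}\|u\|_E .
$$

The isomorphism $M:E^{\rm hi}\to F^{\rm hi}$ has an inverse of norm at most $m$. Hence $L:E^{\rm hi}\to F^{\rm hi}$ is invertible by a Neumann series.

*Low modes.* Write $u=\sum_{j<N}y_j(t)\phi_j$ and $f=\sum_{j<N}f_j(t)\phi_j$ with $f_j\in L_{p,\omega}(J)$. The problem $Lu=f$, $\tau u=0$ becomes

$$
y_j''+b\lambda_jy_j'+c^2\lambda_jy_j=f_j,\qquad y_j(0)=y_j'(0)=0,
$$

which has exactly one solution. It remains to check that this solution lies in the weighted space. If $s$ is a characteristic root, then $r=s+\omega$ satisfies

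$$
r^2+(b\lambda_j-2\omega)\,r+\bigl(\omega^2+(c^2-b\omega)\lambda_j\bigr)=0 .
$$

The coefficients are positive because $\omega<b\lambda_0/2$ and $\omega<c^2/b$. Hence $\operatorname{Re}r<0$. So the differential operator factors as $(\partial_t+\alpha_1)(\partial_t+\alpha_2)$ with $\operatorname{Re}\alpha_i>\omega$. Applying (1) twice gives $y_j,y_j'\in L_{p,\omega}(J)$, and the equation gives $y_j''\in L_{p,\omega}(J)$. Thus $u\in E^{\rm lo}$, and $L:E^{\rm lo}\to F^{\rm lo}$ is bijective. ∎

## 4. The nonlinear problem

We build the equation for $v$ into the function space. Let $\mathcal X$ consist of all pairs $U=(u,v)$ with

$$
u\in E,\qquad v(0)\in W^1_p,\qquad v(t)=v(0)-\rho_0^{-1}\int_0^t\nabla u(s)\,ds .
$$

For $U\in\mathcal X$ and $I=(t_0,t_1)\subset J$ put

$$
S_U(t)=\|u(t)\|_{W^2_p}+\|u_t(t)\|_p+\|v(t)\|_{W^1_p},\qquad \|U\|_I=S_U(t_0)+\|u\|_{E(I)} .
$$

The function $S_U$ is continuous. We give $\mathcal X$ the norm $\|\cdot\|_J$. Since $\tau$ is bounded, $U\mapsto(u,v(0))$ is an isomorphism from $\mathcal X$ onto $E\times W^1_p$.

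The nonlinearity in (K) is $B(U,U)$, where $B$ is the symmetric bilinear map

$$
B(U,\tilde U)=(k\,u\tilde u+\rho_0\,v\cdot\tilde v)_{tt}.
$$

**Lemma 3.** *There is a constant $C_0$, independent of $I$ and $T$, such that for all $U,\tilde U\in\mathcal X$*

$$
\sup_IS_U\le C_0\|U\|_I,\qquad \|B(U,\tilde U)\|_{F(I)}\le C_0\|U\|_I\|\tilde U\|_I .
$$

*Proof.* The fundamental theorem of calculus gives $\sup_IS_U\le S_U(t_0)+C\int_ID_u$. Hölder's inequality gives $\int_ID_u\le\|e^{-\omega t}\|_{L_{p'}(0,\infty)}\|u\|_{E(I)}$. This proves the first estimate.

At almost every point of $\Omega$, the functions $u,\tilde u,v,\tilde v$ are locally $W^2_p$ in time, so the product rule applies. For almost every $t$, Hölder's inequality gives

$$
\begin{aligned}
\|(u\tilde u)_{tt}\|_p&\le\|u_{tt}\|_p\|\tilde u\|_\infty+2\|u_t\|_p\|\tilde u_t\|_\infty+\|u\|_\infty\|\tilde u_{tt}\|_p,\\
\|(v\cdot\tilde v)_{tt}\|_p&\le\|v_{tt}\|_{2p}\|\tilde v\|_{2p}+2\|v_t\|_{2p}\|\tilde v_t\|_{2p}+\|v\|_{2p}\|\tilde v_{tt}\|_{2p}.
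\end{aligned}
$$

Using (T3), $v_t=-\rho_0^{-1}\nabla u$ and $v_{tt}=-\rho_0^{-1}\nabla u_t$, we obtain

$$
\|B(U,\tilde U)(t)\|_p\le C\bigl(D_u(t)S_{\tilde U}(t)+S_U(t)D_{\tilde u}(t)\bigr).
$$

Multiply by $e^{\omega t}$, take the $L_p(I)$ norm, and use the first estimate. ∎

### Proof of the Theorem

**Existence and analyticity.** By Lemma 3,

$$
\Phi:\mathcal X\to F\times Y\times W^1_p,\qquad \Phi(U)=\bigl(Lu-B(U,U),\ \tau u,\ v(0)\bigr),
$$

is a continuous polynomial of degree two, and so is analytic. We have $\Phi(0)=0$, and $\Phi'(0)U=(Lu,\tau u,v(0))$ is an isomorphism by Proposition 2. Problem (K) is the equation $\Phi(U)=(0,d)$.

By (T4), if $\rho$ is small and $\|d\|<\rho$, this equation has a solution $U\in\mathcal X$ that depends analytically on $d$ and vanishes for $d=0$. After decreasing $\rho$, we therefore have

$$
\|U\|_J\le C\|d\| .\tag{4}
$$

To obtain (a), it remains to note that $\mathcal X\hookrightarrow E\times V$. Indeed, by (T5), $\|u\|_E$ bounds $e^{\omega t}v_t=-\rho_0^{-1}\nabla(e^{\omega t}u)$ in $H^{3/2}_p(J;L_p)\cap W^1_p(J;W^1_p)$. In particular it bounds $v_t$ in $BUC(J;W^1_p)$. Lemma 3 bounds $\sup_J\|v\|_{W^1_p}$.

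**Decay.** We have $e^{\omega t}u\in W^1_p(J;W^2_p)$ and $e^{\omega t}u_t\in\mathbb W$. So (T3), (T5) and (4) give

$$
\|u(t)\|_{W^2_p}+\|u_t(t)\|_{W^{2-2/p}_p}\le Ce^{-\omega t}\|d\| .
$$

The same bound in $W^1_p$ follows for $v_t=-\rho_0^{-1}\nabla u$, and then for $v(t)-v_\infty=-\int_t^\infty v_t(s)\,ds$. This is (c).

**Necessity.** If $(u,v)\in E\times V$, then $\tau u\in Y$ by Lemma 1, and $v(0)\in W^1_p$ by the definition of $V$.

**Uniqueness.** Let $K$ be the norm of $L^{-1}:F\to E_0$ on $J$. If $z$ is of class $E$ on $(0,t_1)\subset J$ and $\tau z=0$, then

$$
\|z\|_{E(0,t_1)}\le K\|Lz\|_{F(0,t_1)} .\tag{5}
$$

To see this, extend $Lz$ by zero to $J$ and apply $L^{-1}$. The result agrees with $z$ on $(0,t_1)$, by Proposition 2 for that interval.

By (4) and Lemma 3, we may decrease $\rho$ so that the solution $U$ constructed above satisfies

$$
2KC_0\sup_JS_U\le\tfrac12 .
$$

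Let $\tilde U=(\tilde u,\tilde v)$ be a solution on $(0,T')$ with the same data, as in (b). It lies in the space $\mathcal X$ over that interval. Put $Z=\tilde U-U$ and $z=\tilde u-u$. Then

$$
Lz=B(U+\tilde U,Z),\qquad \tau z=0,\qquad S_Z(0)=0 .
$$

Let $t_0\in[0,T']$ be maximal with $S_Z=0$ on $[0,t_0]$, and suppose that $t_0<T'$. For $I=(t_0,t_1)\subset(0,T')$ we have $\|Z\|_I=\|z\|_{E(0,t_1)}$, and $Lz=0$ on $(0,t_0)$. Hence (5) and Lemma 3 give

$$
\|Z\|_I\le KC_0\,\|U+\tilde U\|_I\,\|Z\|_I .
$$

As $t_1\downarrow t_0$,

$$
\|U+\tilde U\|_I\to S_{U+\tilde U}(t_0)=2S_U(t_0).
$$

So $KC_0\|U+\tilde U\|_I<1$ for $t_1$ close to $t_0$, which forces $\|Z\|_I=0$. By Lemma 3, $S_Z=0$ on $[t_0,t_1]$, contradicting the maximality of $t_0$. Thus $\tilde U=U$ on $(0,T')$. Since $T'$ is arbitrary, this also gives uniqueness on $J$. ∎
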